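\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Schwarzian Vertex Corrections and the Resistivity of\\
Holographic Strange Metal at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fermi-surface conductivity of a holographic strange metal depends nonlinearly on the Green's function of the AdS$_2$ throat. Its quantum corrections have so far been estimated by averaging that Green's function over the Schwarzian mode and reusing the classical formula. We average the current correlator itself. For a black brane on a torus at large $N$, the problem reduces to one fermion level hybridized with the quantum throat. Crossing diagrams are suppressed, uniformly in temperature and frequency, by a coupling $\lambda$ that is small at large $N$ for the marginal Fermi liquid. We solve the remaining equations in two overlapping regimes that together cover the whole temperature range. At fixed charge, the linear resistivity first acquires a constant offset, to which vertex corrections contribute at leading order, and then crosses over to $\sqrt T$ below the Schwarzian scale $1/C$. The hybridization becomes nonperturbative at a second scale $T_*=\lambda^2/2C$. The $\sqrt T$ law survives below $T_*$ with a different amplitude, which we obtain in closed form. The optical exponent changes from $1$ to $1/2$ at $\omega\sim T_*$. At fixed chemical potential, gauge fluctuations produce an activated rise of the resistivity before the $\sqrt T$ law sets in.
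\end{abstract}

\section{Introduction}

Strange metals have a resistivity linear in temperature and an optical conductivity that often follows a fractional power law, $|\sigma|\sim\omega^{-\alpha}$ with $\alpha\approx2/3$ \cite{vdM}. The marginal Fermi liquid \cite{Varma} accounts for the first property. It arises in holography when a bulk fermion forms a Fermi surface outside a near-extremal AdS$_4$ black brane \cite{FLMV,FILMV}. Excitations near this surface decay into the AdS$_2$ throat, where the fermion is dual to an operator of dimension $\ell$. The resulting resistivity is $\rho\propto T^{2\ell-1}$, which is linear for $\ell=1$.

The throat ceases to be classical at $T\lesssim1/C$, where $C$ is the coupling of the Schwarzian mode \cite{MSY,IT}. Its correlators are known exactly in this regime \cite{BAK,MTV,Yang}. They have recently been applied to the shear viscosity \cite{CLLN,GRS,KKMPP}, to the conductivity of the brane itself \cite{MPZ,DMPZ}, and to the relaxation of probe fields \cite{EMT}. The Schwarzian input in these applications is the averaged two-point function, which suffices whenever the observable is linear in it.

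The Fermi-surface conductivity is not of this kind, since classically it is \emph{inversely} proportional to the spectral function of the throat. Liu, Nian and Pando Zayas \cite{LNP} initiated the study of its quantum corrections. They averaged the throat Green's function, encoded the result in a running dimension, and substituted that dimension in the classical conductivity. They found deviations from linear resistivity, a law $\rho\sim T^{-3/2}$ for $CT\ll1$, and a range of optical exponents. This procedure omits every diagram in which the Schwarzian mode connects different self-energy insertions, and no small parameter justifies the omission.

In this paper we sum those diagrams. The expansion parameter is the dimensionless hybridization $\lambda$ between the Fermi surface and the throat, and $CT$ is arbitrary. Consider for definiteness a particle-hole symmetric marginal Fermi liquid at fixed charge, with Drude weight $D$ and hybridization $g$, so that $\lambda=g^2$. We find
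\be\label{main}
\rho_{DC}=
\begin{cases}
\dfrac{4\pi^3g^2}{7\zeta(3)D}\left[T+\dfrac{1}{56\,\zeta(3)\,C}+O\Big(\dfrac1{C^2T}\Big)\right], & CT\gg1,\\[4mm]
\dfrac{\sqrt{\pi T\,T_*}}{D\,\Phi(T/T_*)}\,,\qquad T_*=\dfrac{\lambda^2}{2C}, & CT\ll1 .
\end{cases}
\ee
The function $\Phi$ is given by explicit integrals and has finite, nonzero limits at both ends. In particular,
\be\label{Phi0sym}
\Phi(0)=1-\frac{5\ln(2+\sqrt3)}{6\sqrt3}\approx0.366 .
\ee
Equations \eqref{kinetic} and \eqref{deepDC} below give the full crossover for general $\ell$ and general spectral asymmetry.

Our calculation rests on three assumptions. First, as in \cite{LNP}, the fermion is a free bulk field and only the soft modes of the throat are quantized, on the disk topology. We do not derive this model from the four-dimensional path integral. Second, finite $C$ requires finite volume, so we place the brane on a torus and average over twisted boundary conditions. Third, we work at leading order in $\lambda$, summing all terms enhanced by $1/\omega$ or $1/T$. We control the omitted diagrams order by order and make no claim about the convergence of their sum.

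Section~\ref{sec:model} sets up the model and reduces it to a single level. Section~\ref{sec:qc} derives the self-consistent equations and solves them for the DC and optical conductivities. Section~\ref{sec:gauge} treats gauge fluctuations at fixed chemical potential, and Sec.~\ref{sec:disc} compares our results with earlier work. The longer computations are collected in three appendices.

\section{The AdS$_4$/CFT$_3$ model with a quantum throat}\label{sec:model}

\subsection{Gravity setup}

We use the Reissner-Nordstr\"om brane in the conventions of \cite{LNP}, with AdS radius $R$, gravitational coupling $\kappa$, gauge coupling $g_F$ and chemical potential $\mu$. On a square torus of area $V$, expanding the horizon entropy at fixed charge gives $S=S_0+4\pi^2CT$, with
\be\label{C}
C=\frac{N^2\mu V}{3\sqrt3\,g_F}\,,\qquad N^2\equiv\frac{R^2}{\kappa^2}\gg1 .
\ee
Near the Fermi surface, the bulk fermion of charge $q$ is equivalent to a band fermion $\chi$ hybridized with a throat operator $\Psi$ of dimension $\ell$ \cite{FP}:
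\be\label{H}
H=H_{\rm th}+\sum_{\vec k}\Big[\epsilon_k\,n_{\vec k}+g\big(\chi^\dagger_{\vec k}\Psi_{\vec k}+\Psi^\dagger_{\vec k}\chi_{\vec k}\big)\Big],
\qquad \vec J=u\sum_{\vec k}\hat k\,n_{\vec k}\,.
\ee
Here $n_{\vec k}=\chi_{\vec k}^\dagger\chi_{\vec k}$ and $\epsilon_k=v_F(k-k_F)$. The constant $u$ is the effective current vertex, which is smooth at the Fermi surface \cite{FILMV}. For a classical throat the self-energy is $\Sigma=g^2\mathcal G_R$, with $\mathcal G_R$ the Green's function of $\Psi$, and \cite{FILMV}
\be\label{classical}
\sigma_{DC}=D\int d\omega\,\frac{-f'(\omega)}{2|\Im\Sigma(\omega)|}\,,\qquad D=\frac{k_Fu^2}{4\pi v_F}\,,
\ee
where $f$ is the Fermi function.

The Schwarzian mode does not affect times much shorter than $C$, so the ultraviolet divergences of \eqref{H} are those of the classical theory. We cut off throat energies at a large fixed multiple of $1/C$, above all thermal energies, and take $g$, $u$ and $v_F$ to be renormalized at that scale. The dimensionless hybridization is
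\be\label{lambda}
\lambda=g^2(2C)^{2-2\ell}\,\frac{\Gamma(\ell)^4}{\Gamma(2\ell)}\,.
\ee
For $\ell>1$ we have $g^2\sim\mu^{2-2\ell}$ and hence $\lambda\sim(\mu C)^{2-2\ell}$. For $\ell=1$ the $\omega\ln\omega$ self-energy \cite{FLMV} multiplies $g^2$, $u$ and $v_F$ by a quasiparticle weight of order $1/\ln(\mu C)$, leaving $D/g^2$ unchanged. Therefore $\lambda\to0$ at large $N$ for every $\ell\geq1$.

\subsection{Correlators of the throat}

The correlators of $\Psi$ are sums over Wick contractions, drawn as chords on a disk and evaluated with the rules of \cite{MTV,Yang}. We use the normalization of Sec.~2 of \cite{JKMS}. Each face carries an energy $E=s^2/2C$, integrated with density $\varrho(E)$. A chord that crosses no other chord and separates energies $E$ and $E'$ contributes $M(E,E')$, where
\be\label{rules}
\varrho(E)=\frac{C}{\pi^2}\sinh2\pi s\,,\qquad
M(E,E')=\frac{\Gamma(\ell\pm is\pm is')}{(2C)^{2\ell}\,\Gamma(2\ell)}\,.
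\ee
A product over the four choices of sign is understood. Each crossing contributes a $6j$ symbol. The partition function is
\be
Z=\int_0^\infty dE\,\varrho(E)\,e^{-\beta E}=\frac{(2CT)^{3/2}}{2\sqrt\pi}\,e^{2\pi^2CT}.
\ee
The scale $T_*$ enters through the behavior at the edge of the spectrum,
\be\label{edge}
\pi g^2M(0,0)\,\varrho(E)\simeq\sqrt{T_*E}\qquad(CE\ll1),\qquad T_*=\frac{\lambda^2}{2C}\,.
\ee

The $U(1)$ and torus gauge modes split the throat into sectors $\mathsf q=(Q,\vec P)$ of definite charge and momentum \cite{MT,IT}. Each sector is a copy of the Schwarzian theory with its own threshold energy $U(\mathsf q)$ and extremal entropy $S(\mathsf q)$. Absorbing a fermion shifts $\mathsf q$ by $\mathsf e=(q,\vec k)$ and raises $S$ by $2\xi$. The spectral asymmetry is $\xi=\pi qe_d$, with $e_d=g_F/2\sqrt3$. Particle-hole symmetry corresponds to $\xi=0$.

\subsection{Kubo formula and reduction to one level}

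With a twist $\vec\varphi$ in the boundary conditions, the allowed momenta are $\vec k=(2\pi\vec m+\vec\varphi)/\sqrt V$ with $\vec m\in\mathbb Z^2$. Averaging over $\vec\varphi$ turns $V^{-1}\sum_{\vec k}$ into exactly the integral $\int d^2k/(2\pi)^2$ that underlies \eqref{classical}. The mean spacing of the levels $\epsilon_k$ is $E_L=2\pi v_F/(k_FV)$, so
\be\label{spacing}
CE_L=\frac{2\pi v_F\,\mu}{3\sqrt3\,g_Fk_F}\,N^2\gg1 ,
\ee
independently of $V$. A similar counting for hydrodynamic modes appears in \cite{KKMPP}.

For $T\gtrsim E_L$, Schwarzian corrections are at most of order $1/N^2$ and \eqref{classical} applies. For $T,\omega\ll E_L$, only levels close to the Fermi energy are active. Each level crosses the Fermi energy along a circular arc in the space of twists, and two distinct arcs meet only at isolated points. Twists with two active levels therefore have vanishing relative weight as $N\to\infty$ at fixed $CT$ and $C\omega$. The remaining levels can be integrated out at energies where the throat is classical. They shift its parameters and generate operators $\Psi_{\vec k}^\dagger\Psi_{\vec k}$ of dimension $2\ell>1$, which are irrelevant.

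We are left with one level of occupation $n$. Until Sec.~\ref{sec:gauge} the brane is isolated, with fixed total charge and momentum. The throat is then in a sector $\mathsf q$ when $n=0$ and in $\mathsf q-\mathsf e$ when $n=1$. Up to a common factor, the two densities of states are
\be
\varrho_0(E)=e^{\xi}\varrho(E),\qquad\varrho_1(E)=e^{-\xi}\varrho(E).
\ee
The effective energy of the level is $\epsilon=\epsilon_k+U(\mathsf q-\mathsf e)-U(\mathsf q)$. Since we integrate over $\epsilon_k$, the threshold energies drop out. In this ensemble the gauge modes act only through $\xi$.

The Kubo formula becomes
\begin{align}
\Re\sigma(\omega)&=\pi D\,\frac{1-e^{-\beta\omega}}{\omega}\int\frac{d\epsilon}{\cZ(\epsilon)}\int d\cE\,e^{-\beta\cE}F(\cE,\cE+\omega),\label{Kubo}\\
F(\cE,\cE')&=\Tr\big[n\,\delta(\cE-H)\,n\,\delta(\cE'-H)\big],\qquad\cZ=\Tr e^{-\beta H}.
\end{align}
There is also a term proportional to $\delta(\omega)$, because energy is conserved and the mean occupation depends on it. We separate it, as one separates the $O(N^2)$ delta function due to momentum conservation. Thus $\sigma_{DC}$ is the $\omega\to0$ limit of the regular part. For $\cE\neq\cE'$ we may replace one factor $n$ by $-(1-n)$, which gives
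\begin{align}
F(\cE,\cE')&=\frac1{2\pi^2}\Re\big[\cL(\cE+i0,\cE'+i0)-\cL(\cE+i0,\cE'-i0)\big],\label{FL}\\
\cL(z,z')&=\Tr\Big[(1-n)\frac1{z-H}\,n\,\frac1{z'-H}\Big].
\end{align}

\section{Quantum corrections to the conductivity}\label{sec:qc}

We now expand the resolvents in $g$. Because $\chi^2=0$, the operators $\Psi$ and $\Psi^\dagger$ alternate along the boundary of the disk, and the arcs between them alternate between $n=0$ and $n=1$. Call a maximal set of chords connected through crossings a \emph{cluster}. Every diagram is a non-crossing arrangement of clusters. Summing the clusters nested inside an arc gives the dressed propagator
\be\label{G}
G_n(E;z)=\frac1{z-n\epsilon-E-\Sigma_n(E;z)}\,.
\ee
The trace of $(z-H)^{-1}$ over states of occupation $n$ is $\int dE\,\varrho_nG_n$. The self-energy $\Sigma_n$ is the sum of single clusters with dressed arcs. The cluster with one chord gives
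\be\label{Dyson}
\Sigma_n(E;z)=g^2\int dE'\,\varrho_{1-n}(E')\,M(E,E')\,G_{1-n}(E';z).
\ee

In $\cL$, the clusters with endpoints on both resolvents form the rungs of a ladder. Between two rungs lies a face with two propagators, $\Pi_n(E)=\varrho_n(E)G_n(E;z)G_n(E;z')$. Single-chord rungs give
\be\label{ladder}
\cL=g^2\,\Pi_0\cdot M\cdot\Pi_1+g^6\,\Pi_0\cdot M\cdot\Pi_1\cdot M\cdot\Pi_0\cdot M\cdot\Pi_1+\cdots,
\ee
where the energy of each $\Pi_n$ is integrated.

Let us show that larger clusters are small at all energies. Set $2C=1$ and consider a cluster of $m>1$ chords. The case $m=2$ does not occur, since the first and third of four insertions have the same charge. The $2m$ arcs of the cluster belong to $2m$ different faces, because a face touching two arcs would disconnect it. Its contribution to $\Sigma_n$ is therefore
\be\label{cluster}
g^{2m}\int\prod_{j=1}^{2m-1}dE_j\,\varrho_{n_j}(E_j)\,G_{n_j}(E_j;z)\;W(E,E_1,\dots,E_{2m-1}).
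\ee
Its contribution to a rung has the same form with two energies left unintegrated. We show in App.~\ref{app:cross} that the kernel $W$ is analytic in each energy near the half-line $E_j\geq0$, including at zero.

Each integrated energy in \eqref{cluster} appears in only one propagator, so no contour is pinched. If that propagator has its pole at $E_j=w$, the integral is a Cauchy transform of $\sqrt{E_j}$ times an analytic function. It has the form $a(w)+\sqrt{-w}\,b(w)$ with $a$ and $b$ analytic, and it stays bounded on the real axis and at threshold. Both the regular part and the square-root part of \eqref{cluster} are thus $O(\lambda^m)$, to be compared with $O(\lambda)$ for one chord. The rungs of a cluster are obtained by opening one of its arcs. Hence the Ward identity that fixes the pole of $\cL$ at $z=z'$ holds cluster by cluster, and the corrections cannot displace that pole.

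We conclude that \eqref{G}--\eqref{ladder} give the leading term in $\lambda$ at every temperature and frequency. They have the structure of the non-crossing approximation \cite{Bickers} and of the random-matrix model of a two-level system in \cite{LP}. Here their validity follows from the gravitational Feynman rules. We solve them for $T\gg T_*$ and for $CT\ll1$. These two regimes overlap because $CT_*=\lambda^2/2\ll1$.

\subsection{DC conductivity for $T\gg T_*$}

In this regime the propagators are sharply peaked. At total energy $\cE$, the throat has energy $E=\cE$ if $n=0$ and $E'=\cE-\epsilon$ if $n=1$. Constant parts of $\Re\Sigma_n$ are absorbed in the origins of $\cE$ and $\epsilon$. By \eqref{Dyson} the widths $-2\Im\Sigma_n$ are
\be\label{rates}
\gamma_0=2\pi g^2M(E,E')\varrho_1(E'),\qquad\gamma_1=2\pi g^2M(E,E')\varrho_0(E),\qquad\gamma\equiv\gamma_0+\gamma_1 .
\ee
For $CT\ll1$ they are of order $\sqrt{TT_*}$, so $T\gg T_*$ is precisely the condition $\gamma\ll T$.

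Take $z$ and $z'$ on opposite sides of the real axis, with $w=z-z'=O(\gamma)$. Then
\be
\Pi_n(E'')\simeq\frac{2\pi i\,\varrho_n(E'')}{w+i\gamma_n}\,\delta(\cE-n\epsilon-E'').
\ee
The ladder \eqref{ladder} becomes a geometric series with ratio $-\gamma_0\gamma_1/[(w+i\gamma_0)(w+i\gamma_1)]$, and its sum is
\be\label{Lkin}
\cL=-\frac{4\pi^2g^2M\varrho_0\varrho_1}{w\,(w+i\gamma)}\,.
\ee
The term in \eqref{FL} with both arguments on the same side has no pinch and is negligible. Hence
\be
F=\frac{\varrho_0\varrho_1}{\varrho_0+\varrho_1}\,\frac{\gamma/\pi}{\omega^2+\gamma^2}\,.
\ee
We insert this in \eqref{Kubo}, use $\cZ=Z(e^\xi+e^{-\xi-\beta\epsilon})$, and change variables from $(\cE,\epsilon)$ to $(E,E')$. For $\omega\ll T$ the regular part of the conductivity is
\be\label{kinetic}
\boxed{\;\sigma(\omega)=\frac{D}{TZ}\int_0^\infty\!\!\int_0^\infty\frac{dE\,dE'}{e^{\beta E+\xi}+e^{\beta E'-\xi}}\;
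\frac{\varrho_0(E)\varrho_1(E')}{\varrho_0(E)+\varrho_1(E')}\;\frac1{\gamma(E,E')-i\omega}\;}
\ee
This holds for any $CT$. For $\ell=1$ and $\xi=0$ the rate is elementary, $\gamma=2\pi g^2(E-E')\coth\pi(s-s')$.

Equation \eqref{kinetic} shows the origin of the vertex corrections. The fermion and the throat exchange one quantum back and forth at fixed total energy, so the rate is not thermally averaged between successive exchanges. Each energy shell contributes its own Drude peak. The same equation follows from a master equation that keeps track of the energy of the reservoir, as in \cite{LP,EG}, with golden-rule rates of the type used for black hole evaporation in \cite{BIPU}.

For $CT\gg1$, the expansion of \eqref{kinetic} in App.~\ref{app:high} gives
\be\label{highT}
\sigma_{DC}=\frac D2\int_{-\infty}^\infty d\theta\,\frac{\sech^2\Theta}{\gamma_{\rm cl}}
\left[1+\frac{(3-2\ell)(1-\ell-\theta\tanh\Theta)-\theta^2\sech^2\Theta}{4\pi^2CT}+\cdots\right],
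\ee
where $\Theta=\theta+\xi$ and
\be
\gamma_{\rm cl}=2g^2(2\pi T)^{2\ell-1}\cosh\Theta\;\frac{|\Gamma(\ell+i\theta/\pi)|^2}{\Gamma(2\ell)}\,.
\ee
This rate is the classical $2|\Im\Sigma|$ at $\omega=2T\Theta$, so the first term reproduces \eqref{classical}. For the marginal Fermi liquid,
\be\label{MFL}
\sigma_{DC}=\frac{D}{8\pi g^2T}\left[\int_{-\infty}^\infty\frac{d\theta\,\sinh\theta}{\theta\cosh^3(\theta+\xi)}
-\frac{\cosh\xi+\frac43\xi\sinh\xi}{4\pi^2CT}+\cdots\right].
\ee
The first quantum correction is therefore a positive, temperature-independent term in the resistivity. At $\xi=0$ the integral equals $14\zeta(3)/\pi^2$, which gives the first line of \eqref{main}.

If one instead inserts the Schwarzian-averaged Green's function in \eqref{classical}, the numerator of the correction at $\xi=0$ is $\pi^2/4-1\approx1.47$ rather than $1$ (App.~\ref{app:high}). Vertex corrections thus enter at the same order as the leading quantum effect.

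\subsection{DC conductivity for $CT\ll1$}

We now take $\cE$, $\epsilon$, $\omega$ and $T$ of order $T_*$ as $\lambda\to0$, and measure energies in units of $T_*$. The part of \eqref{Dyson} with $E'\sim1/C$ gives a constant, absorbed as before, and terms of relative order $\lambda$. In the remaining part we may use \eqref{edge}. The integrals we need are, for $\Re a,\Re a'>0$,
\be\label{ints}
\int_0^\infty\frac{dE}{\pi}\Big[\frac1{\sqrt E}-\frac{\sqrt E}{E+a^2}\Big]=a,\qquad
\int_0^\infty\frac{dE}{\pi}\frac{\sqrt E}{(E+a^2)(E+a'^2)}=\frac1{a+a'}\,.
\ee
The first one gives $\Sigma_0=e^{-\xi}\sqrt{\epsilon+\Sigma_1-z}$ and $\Sigma_1=e^\xi\sqrt{\Sigma_0-z}$. With $c=e^{2\xi/3}$, $\Sigma_0=y/c$ and $\Sigma_1=cx$, the Dyson equations become algebraic:
\be\label{alg}
y-x^2=cz,\qquad x-y^2=\frac{z-\epsilon}c\,,\qquad\Re x,\ \Re y>0 .
\ee
We multiply all traces by $g^2M(0,0)$, a factor that cancels in \eqref{Kubo}. The second integral in \eqref{ints} then gives $\int\Pi_0=c^2/(x+x')$ and $\int\Pi_1=c^{-2}/(y+y')$, where primes denote values at $z'$. The ladder sums to
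\be\label{Ldeep}
\cL(z,z')=\frac1{(x+x')(y+y')-1}\,.
\ee

For $z=\cE+i0$ inside the spectrum, the imaginary parts of \eqref{alg} require $4\Re x\Re y=1$. The solution can then be parametrized by two positive numbers $t$ and $r$:
\begin{gather}
x=\frac t2-ir,\qquad y=\frac1{2t}-itr,\label{param}\\
c\,\cE=\frac1{2t}-\frac{t^2}4+r^2,\qquad\frac{\cE-\epsilon}{c}=\frac t2-\frac1{4t^2}+t^2r^2 .\label{map}
\end{gather}
Appendix~\ref{app:low} shows that this covers the spectrum exactly once, with the threshold at $r=0$. Define
\be
B=c+\frac tc\,,\qquad h=t^2+\frac1t\,,\qquad\cR=h^2+4t^2r^2 .
\ee
The density of states of the coupled system is $-\Im(cx+y/c)/\pi=Br/\pi$. Substituting \eqref{param} in \eqref{Ldeep} and \eqref{FL} gives
\begin{align}
F(\cE,\cE')&=\frac1{2\pi^2}\Re\Big[\frac1{\cD_+}-\frac1{\cD_-}\Big],\label{Fdeep}\\
\cD_\pm&=\frac{(t-t')^2}{4tt'}-(r\pm r')(tr\pm t'r')-\frac i2(t+t')\Big[\frac{r\pm r'}{tt'}+tr\pm t'r'\Big].\nonumber
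\end{align}
The limit $\cE'\to\cE$ is taken in App.~\ref{app:low}, with the result
\be\label{Fdiag}
F(\cE,\cE)=\frac{2\,t^3r^2}{\pi^2B^2\cR}\,,\qquad d\epsilon\,d\cE=\frac{\cR\,r}t\,dt\,dr .
\ee
We arrive at
\be\label{deepDC}
\boxed{\;\sigma_{DC}=\frac{2D}{\pi T}\int_0^\infty\!\!\int_0^\infty dt\,dr\,\frac{t^2r^3}{B^2}\,\frac{e^{-\cE/T}}{\cZ(\epsilon)}\,,\qquad
\cZ(\epsilon)=\frac1\pi\int d\cE\,Br\,e^{-\cE/T}\;}
\ee
where $\cE$ and $\epsilon$ are given by \eqref{map}, and the last integral is at fixed $\epsilon$. This expression contains all orders in the hybridization. The dimension $\ell$ enters only through the unit $T_*$.

Restoring units, we define $\Phi$ by $\sigma_{DC}=D\,\Phi(T/T_*)/\sqrt{\pi TT_*}$. For $T\gg T_*$ the integral is dominated by $r\gg1$, where $\cR\simeq4t^2r^2$, $E\simeq r^2/c$ and $E'\simeq ct^2r^2$. It then agrees with the $CT\ll1$ limit of \eqref{kinetic}:
\be\label{Phiinf}
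\Phi(\infty)=\int_0^\infty\!\!\int_0^\infty\frac{da\,db\;\sqrt{ab}}{(e^\xi\sqrt a+e^{-\xi}\sqrt b)^2\,(e^{a+\xi}+e^{b-\xi})}\,.
\ee
For $T\ll T_*$ only the threshold contributes, and App.~\ref{app:low} gives
\be\label{Phi0}
\Phi(0)=2\int_0^\infty\frac{t^2\,dt}{\big[(c+t/c)(1+t^3)\big]^{3/2}}\,.
\ee
At $\xi=0$ this integral is elementary and equals \eqref{Phi0sym}.

The function $\Phi$ is positive and continuous, with finite nonzero limits. Hence $\rho_{DC}/\sqrt T$ is bounded above and below throughout $CT\ll1$. The two limiting amplitudes are different. At $\xi=0$, the inequality $4\sqrt{ab}\leq(\sqrt a+\sqrt b)^2$ and the integral $\iint da\,db/(e^a+e^b)=2\ln2$ give $\Phi(\infty)<\frac12\ln2<\Phi(0)$.

\subsection{Optical conductivity}

For $CT\ll1$ and $C\omega\ll1$, the optical conductivity at any $\omega/T$ and $\omega/T_*$ is given by \eqref{Kubo} and \eqref{Fdeep}. Two limits can be written in closed form.

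When $\omega,T\ll T_*$, both energies are close to the threshold $\cE_0(\epsilon)$. There $F\propto\sqrt{(\cE-\cE_0)(\cE'-\cE_0)}$, as shown in App.~\ref{app:low}. Using
\be
\int_0^\infty dE\sqrt{E(E+\omega)}\,e^{-\beta E}=\frac{\omega}{2\beta}\,e^{\beta\omega/2}K_1(\beta\omega/2),
\ee
we obtain
\be\label{optlow}
\Re\sigma(\omega)=\frac{D\,\Phi(0)}{\sqrt{\pi TT_*}}\,\sinh\Big(\frac\omega{2T}\Big)K_1\Big(\frac\omega{2T}\Big).
\ee
For $T\ll\omega\ll T_*$ this is $D\Phi(0)/2\sqrt{\omega T_*}$. The Kramers-Kronig relation then gives
\be\label{opthalf}
\sigma(\omega)\simeq\frac{D\,\Phi(0)}{\sqrt{-2i\omega T_*}}\,.
\ee

When $\omega\gg T_*,T$, a single chord suffices. Since $[H,n]=g(\Psi^\dagger\chi-\chi^\dagger\Psi)$,
\be
F=\frac{g^2}{\omega^2}\Big[\varrho_0(\cE)\varrho_1(\cE'-\epsilon)M(\cE,\cE'-\epsilon)+(\cE\leftrightarrow\cE')\Big].
\ee
For $CT\ll1$ and any $C\omega$, the two signs of $\epsilon$ add up to
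\be\label{opthigh}
\Re\sigma(\omega)=\frac{2\pi g^2D\cosh\xi}{\omega^3}\int_0^\omega dE\,\varrho(E)M(0,E).
\ee
For $\ell=1$ the integrand is $E\coth(\pi\sqrt{2CE})$. The result interpolates between the marginal Fermi liquid form $\pi g^2D\cosh\xi/\omega$ at $C\omega\gg1$ and $\frac43D\cosh\xi\,\sqrt{T_*}\,\omega^{-3/2}$ at $C\omega\ll1$.

The total spectral weight, including the delta function, is
\be
\frac1\pi\int_{-\infty}^\infty d\omega\Re\sigma=-D\int d\epsilon\,\partial_\epsilon\langle n\rangle=D .
\ee
By \eqref{opthigh}, only a small fraction of it lies at $\omega\gg T_*,T$. In that range $\sigma\simeq iD/\omega$, up to the slow running of $D$ when $\ell=1$. At $T\ll T_*$, the exponent in $|\sigma|\sim\omega^{-\alpha}$ is therefore $1$ for $\omega\gg T_*$ and $1/2$ for $T\ll\omega\ll T_*$. Intermediate values such as $2/3$ occur only within the crossover at $\omega\sim T_*$.

\section{Gauge fluctuations at fixed chemical potential}\label{sec:gauge}

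At fixed chemical potential we must also sum over the sectors $\mathsf q$. The threshold energy $U(\mathsf q)$ contains a charging energy and a recoil energy. The charging energy is of order $1/C$ \cite{LNP}. So is the recoil energy, because the fermion deposits a momentum $k_F\sim\mu$ in a brane of inertia $\sim N^2\mu^3V$. The torus gauge modes are therefore as important as the $U(1)$ mode.

The ladder within each sector of total charge is unchanged. The partition function is now $Z(1+e^{-\beta\epsilon_k})\sum_{\mathsf q}e^{S-\beta U}$, and energy conservation reads $\epsilon_k=E-E'+\Delta_{\mathsf q}$, with $\Delta_{\mathsf q}=U(\mathsf q)-U(\mathsf q-\mathsf e)$. Equation \eqref{kinetic} thus holds with the replacement
\be\label{GC}
\frac1{e^{\beta E+\xi}+e^{\beta E'-\xi}}\;\longrightarrow\;
\left\langle\frac{e^{-\xi}}{e^{\beta E}+e^{\beta E'-\beta\Delta_{\mathsf q}}}\right\rangle ,
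\ee
where the average over $\mathsf q$ has weight $e^{S(\mathsf q)-\beta U(\mathsf q)}$. For $CT\gg1$, the quantity $\beta\Delta_{\mathsf q}$ is sharply distributed around $2\xi$, and the classical conductivity is recovered.

For $CT\ll1$, the contribution of each sector is proportional to $e^{-\beta\max\{U(\mathsf q),U(\mathsf q-\mathsf e)\}}$, up to powers of $T$. The two sectors cannot both minimize $U$, so the resonant conductivity is activated:
\be
\sigma_{DC}\sim e^{-E_a/T},\qquad E_a=\min_{\mathsf q}\max\{U(\mathsf q),U(\mathsf q-\mathsf e)\}-\min_{\mathsf q}U(\mathsf q)>0 .
\ee
The resistivity rises on cooling. Inserting the gauge-averaged Green's function in \eqref{classical} would predict the opposite, since the same blockade suppresses $\Im\Sigma$.

At still lower temperatures virtual transitions dominate. Let $E_+$ and $E_-$ be the energies needed to add a fermion to the lowest sector of the throat and to remove one from it. For $\epsilon_k>0$ the level is empty. Its occupation acts on the low-lying states through the virtual admixture of $n=1$, as
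\be
n_{\rm eff}=g^2\,\Psi^\dagger(\epsilon_k+E_-+H_{\rm th})^{-2}\,\Psi ,
\ee
with $H_{\rm th}$ measured from the threshold of the intermediate sector. Only one contraction connects two such operators, and it has no crossing. It gives
\be\label{virtual}
F(\cE,\cE')=g^4\varrho(\cE)\varrho(\cE')\int_0^\infty dE\,\frac{\varrho(E)M(0,E)^2}{(\epsilon_k+E_-+E)^4}\,.
\ee
For $\epsilon_k<0$ we replace $\epsilon_k+E_-$ by $|\epsilon_k|+E_+$. The thermal average of $\varrho(\cE)$ is $2(2C)^{3/2}\sqrt T/\pi^{3/2}$. Integrating over $\epsilon_k$ in \eqref{Kubo}, we find
\be\label{GClow}
\sigma_{DC}=\frac{2Dg^4(2C)^{3/2}}{3\sqrt{\pi T}}\sum_\pm\int_0^\infty dE\,\frac{\varrho(E)M(0,E)^2}{(E+E_\pm)^3}\,.
\ee
The resistivity again vanishes as $\sqrt T$. Its amplitude exceeds that at fixed charge by a factor of order $\lambda^{-3}$, so this regime begins at $T\sim E_a/\ln\lambda^{-3}$.

\section{Discussion}\label{sec:disc}

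We have computed the Fermi-surface conductivity of a holographic strange metal with the Schwarzian average applied to the full current correlator. Equations \eqref{kinetic} and \eqref{deepDC} determine the DC conductivity of an isolated brane from the classical regime down to the lowest temperatures described by the disk. Equations \eqref{GC} and \eqref{GClow} give the corresponding results at fixed chemical potential.

These results confirm the conclusion of \cite{LNP} that linear resistivity fails at $T\sim1/C$, and they revise it in three respects.
\begin{enumerate}
\item The resistivity vanishes as $\sqrt T$ rather than diverging as $T^{-3/2}$. The latter power was obtained in App.~B of \cite{LNP} from a saddle point of the energy integral, which is not sharply peaked when $CT\ll1$.
\item The factorized prescription is inexact even when its integrals are done exactly. It misses the first $1/CT$ correction by a finite factor, and it reverses the effect of the gauge blockade.
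\item The law $\sigma\sim\omega^{-1/2}$, found in App.~C of \cite{LNP} for $C\omega\ll1$, sets in only below the parametrically smaller scale $T_*$. The model has no wide frequency window with $\alpha=2/3$.
\end{enumerate}

The exponent $1/2$ could be guessed from the $\tau^{-3/2}$ tail of Schwarzian correlators \cite{BAK}. The same tail governs tunneling into SYK dots, where blockade and virtual transitions also appear \cite{ABK}, and the $T^{-1/2}$ growth of transport coefficients in \cite{KKMPP,MPZ}. Those are expansions in a weak coupling to the throat. For the Fermi surface such an expansion breaks down at $T_*$, and the survival of the exponent below that scale requires the solution of \eqref{alg}.

Our analysis has several limitations. Both $1/C$ and $T_*$ scale as $1/V$, so the effects are mesoscopic, and we do not propose them as an explanation of bulk cuprate data. Coupling the brane to an external heat bath would broaden the delta function that we separated. Our $\sigma_{DC}$ would then be the plateau at frequencies between the bath rate and the intrinsic rate. Finally, for $1/2<\ell<1$ the holographic value of $\lambda$ is large, and our formulas apply only if $g$ is taken small by hand. That case requires the crossing clusters and remains open.

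\appendix

\section{Analyticity of the crossing kernels}\label{app:cross}

We use the boundary-particle form of the Feynman rules \cite{Yang,PSSY}. Join consecutive insertions of a cluster with $m>1$ chords by geodesics of renormalized lengths $L_1,\dots,L_{2m}$. An arc of energy $E_j$ contributes $\psi_{E_j}(L_j)\propto K_{2is_j}(4e^{-L_j/2})$. A chord between points $a$ and $b$ contributes $e^{-\ell L_{ab}}$. The enclosed polygon is integrated with a positive measure $d\nu$, whose marginal on the sides is $\int dE\,\varrho(E)\prod_j\psi_E(L_j)\,dL_j$. Cutting the polygon along a diagonal gives the product of two such weights. Up to a constant,
\be\label{W}
W=\int d\nu\;X\prod_{j=1}^{2m}\psi_{E_j}(L_j),\qquad X=\prod_{\rm chords}e^{-\ell L_{ab}} .
\ee

Four cyclically ordered points obey the Ptolemy relation
\be
e^{(L_{13}+L_{24})/2}=e^{(L_{12}+L_{34})/2}+e^{(L_{14}+L_{23})/2}.
\ee
Replacing two crossing chords by either uncrossed pair therefore increases $X$.

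Fix $j$, and take a shortest chain of successively crossing chords $c_0,\dots,c_p$ from the chord ending at point $j$ to the chord ending at $j+1$. If $p=1$, we uncross $c_0$ and $c_1$ so as to join $j$ to $j+1$. If $p>1$, then $c_2$ separates one endpoint of $c_1$ from $j$. We uncross $c_0$ and $c_1$ so as to join $j$ to that endpoint. The new chord crosses $c_2$, so the chain has become shorter. By induction, $X\leq e^{-\ell L_j}X_j$, where $X_j$ is a product of $m-1$ chord factors. Taking the geometric mean over $j$,
\be\label{Xbound}
X\leq\prod_{j=1}^{2m}e^{-\ell L_j/2m}\,X_j^{1/2m}.
\ee

For $|\Im s_j|\leq\delta<\ell/2m$ we have $|K_{2is_j}|\leq K_{2\delta}$. Consider the positive measure
\be
d\nu'=d\nu\prod_jK_{2\delta}(4e^{-L_j/2})\,e^{-\ell L_j/2m}.
\ee
Each side integrates to $\phi(E)\propto\Gamma(\ell/2m\pm\delta\pm is)$, which decays as $e^{-2\pi s}$ up to a power. The total mass $\int dE\,\varrho\,\phi^{2m}$ is thus finite. For $b>0$, a factor $e^{-bL}$ on a side only increases the first argument of the corresponding $\phi$. On a diagonal it gives
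\be
\int dE\,dE'\,\varrho(E)\varrho(E')\,M_b(E,E')\,\phi(E)^p\,\phi(E')^{2m-p},\qquad2\leq p\leq2m-2 ,
\ee
where $M_b$ is \eqref{rules} with $\ell=b$. This is also finite. By H\"older's inequality, $\prod_jX_j^{1/2m}$ is integrable against $d\nu'$.

Hence \eqref{W} converges absolutely, with a bound that is uniform in the strip $|\Im s_j|\leq\delta$. Its integrand is entire and even in each $s_j$. It follows that $W$ is analytic in $E_j=s_j^2/2C$ in a neighborhood of $[0,\infty)$.

\section{Expansion for $CT\gg1$}\label{app:high}

Write $\bar s=(s+s')/2=2\pi CT(1+\eta)$ and $\theta=\pi(s-s')$. Up to relative corrections of order $(CT)^{-2}$,
\be
dE\,dE'=\frac{\bar s^2\,d\bar s\,d\theta}{\pi C^2}\,,\qquad
\frac{\varrho_0\varrho_1}{\varrho_0+\varrho_1}=\frac{C\,e^{2\pi\bar s}}{4\pi^2\cosh\Theta}\,,\qquad
\gamma=(1+\eta)^{2\ell-1}\gamma_{\rm cl}.
\ee
The last relation follows from $|\Gamma(\ell+2i\bar s)|^2=2\pi(2\bar s)^{2\ell-1}e^{-2\pi\bar s}[1+O(\bar s^{-2})]$. We also have, exactly,
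\be
e^{\beta E+\xi}+e^{\beta E'-\xi}=2\,e^{(\bar s^2+\theta^2/4\pi^2)/2CT}\cosh(\Theta+\eta\theta).
\ee
The exponentials combine into a Gaussian in $\eta$ with variance $\langle\eta^2\rangle=1/4\pi^2CT$. Its normalization cancels against $Z$, leaving
\be
\sigma_{DC}=\frac D2\int d\theta\,\frac{e^{-\langle\eta^2\rangle\theta^2/2}}{\gamma_{\rm cl}\cosh\Theta}
\left\langle\frac{(1+\eta)^{3-2\ell}}{\cosh(\Theta+\eta\theta)}\right\rangle .
\ee
Expanding to second order in $\eta$ gives \eqref{highT}.

For $\ell=1$ we have $\gamma_{\rm cl}=4\pi g^2T\,\theta\cosh\Theta/\sinh\theta$, and the correction involves
\be
\int d\theta\,\sinh\theta\,\big[\tanh\Theta\sech^3\Theta+\theta\sech^5\Theta\big]
=\frac23\cosh\xi+\Big(\frac13\cosh\xi+\frac43\xi\sinh\xi\Big).
\ee
To evaluate it we wrote $\sinh\theta=\sinh\Theta\cosh\xi-\cosh\Theta\sinh\xi$ and dropped terms odd in $\Theta$. This gives \eqref{MFL}. At $\xi=0$, an integration by parts turns the leading integral into $\int_0^\infty d\theta\,\tanh^2\theta/\theta^2=14\zeta(3)/\pi^2$.

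For comparison, the Schwarzian-averaged self-energy at $\xi=0$ obeys
\be
2|\Im\langle\Sigma\rangle|=\frac{2\pi g^2(1+e^{\beta\omega})}{Z}\int dE\,e^{-\beta E}\varrho(E)\varrho(E-\omega)M(E,E-\omega).
\ee
Take $\ell=1$ and let $\theta=\omega/2T$, so that now $\pi(s-s')=\theta/(1+\eta)$. The same Gaussian integration gives
\begin{align}
2|\Im\langle\Sigma\rangle|&\simeq2\pi g^2\omega\cosh\theta\;e^{-\langle\eta^2\rangle\theta^2/2}
\left\langle\frac{1+\eta}{\sinh[\theta/(1+\eta)]}\right\rangle\nonumber\\
&\simeq2\pi g^2\omega\coth\theta\left[1+\frac{\langle\eta^2\rangle\,\theta^2}{\sinh^2\theta}\right].
\end{align}
Substituting in \eqref{classical} reproduces \eqref{MFL} at $\xi=0$, with the numerator $1$ replaced by
\be
\int_{-\infty}^\infty\frac{\theta\,d\theta}{\sinh\theta\cosh^3\theta}=\frac{\pi^2}4-1 .
\ee

\section{Details of the solution for $CT\ll1$}\label{app:low}

\subsection{Choice of branch}

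Denote the two right-hand sides of \eqref{map} by $A_0$ and $A_1$. At fixed $r$, $A_0$ decreases from $+\infty$ to $-\infty$ as $t$ grows. Fixing $A_0$ therefore determines $t$ as an increasing function of $r$. Along this curve $A_1$ increases strictly and without bound. So \eqref{map} is a bijection onto the region above the curve $r=0$.

In that region $A_0+tA_1=t^2/4+1/4t+r^2(1+t^3)$. A real solution of \eqref{alg} would instead give
\be
A_0+tA_1=(tx-x^2)+(y-ty^2)\leq\frac{t^2}4+\frac1{4t}\,.
\ee
No real solution exists for $r>0$, so \eqref{param} is the physical one. Outside the region no complex solution with $\Re x,\Re y>0$ exists, and the density of states vanishes.

\subsection{The limit of equal energies}

The Jacobian of \eqref{map} is $|\partial(A_0,A_1)/\partial(t,r)|=\cR r/t$, and $d\epsilon\,d\cE=dA_0\,dA_1$. Let a dot denote $d/d\cE$ at fixed $\epsilon$. Differentiating \eqref{map} gives
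\be\label{dots}
\frac{\dot t}{2t}=\frac{1/c-ct^2}{\cR}\,,\qquad
\dot r=\frac{hB/t+4ct^2r^2}{2r\cR}\,,\qquad
(tr)^{\textstyle\cdot}=\frac{hB+4tr^2/c}{2r\cR}\,.
\ee
It follows that $\dot r/t+t\,(tr)^{\textstyle\cdot}=B/2tr$. As $\cE'\to\cE$,
\be
\Re\frac1{\cD_+}\to-\frac t\cR\,,\qquad
\Re\frac1{\cD_-}\to\Big(\frac{2tr}B\Big)^2\Big[\frac{\dot t^2}{4t^2}-\dot r\,(tr)^{\textstyle\cdot}\Big].
\ee
Inserting \eqref{dots} and collecting terms,
\be
2\pi^2F=\frac{4t^2r^2}{B^2\cR^2}\Big[hB\Big(\frac1c+ct^2\Big)-\Big(\frac1c-ct^2\Big)^2-tB^2+4t^3r^2\Big].
\ee
The first three terms in the bracket sum to $th^2$, so the bracket equals $t\cR$. This proves \eqref{Fdiag}.

As an independent check, consider the threshold at $\epsilon\gg1$, where $t\ll1$ and $\epsilon\simeq c/4t^2$. There \eqref{Fdiag} equals the squared density of states times $e^{-\xi}\epsilon^{-5/2}/16$. The fourth-order perturbative diagram of \eqref{virtual} gives the same coefficient, since
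\be
e^{-\xi}\int_0^\infty\frac{dE}\pi\frac{\sqrt E}{(\epsilon+E)^4}=\frac{e^{-\xi}}{16\,\epsilon^{5/2}}\,.
\ee

\subsection{The threshold region}

At fixed $\epsilon$, $t$ is analytic in $r^2$ near $r=0$. Hence $t-t'$ and $tr+t'r'$ are divisible by $r+r'$. Then $\Re\cD_+$ is divisible by $(r+r')^2$, while $\Im\cD_+=-(r+r')(h+\cdots)$. So $\Re(1/\cD_+)$ is analytic in $r$ and $r'$. Since $\cD_-$ is obtained by $r'\to-r'$, $F$ is odd in $r'$, and by symmetry also in $r$. Thus $F\propto rr'$ at leading order, with a coefficient fixed by \eqref{Fdiag}.

From \eqref{dots} and \eqref{map}, near the threshold,
\be
r^2\simeq\frac{B}{th}\,(\cE-\cE_0),\qquad\Big|\frac{d\epsilon}{dt}\Big|=\frac{hB}{2t^2}\,.
\ee
The integrals over $\cE$ are now elementary:
\be
\cZ=\frac{B\,T^{3/2}}{2\sqrt\pi}\sqrt{\frac B{th}}\;e^{-\cE_0/T},\qquad
\int d\cE\,e^{-\cE/T}F(\cE,\cE)=\frac{2t^2\,T^2}{\pi^2Bh^3}\,e^{-\cE_0/T}.
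\ee
Equation \eqref{Kubo} gives $\sigma_{DC}=(2D/\sqrt{\pi T})\int_0^\infty dt\,t^{1/2}(Bh)^{-3/2}$, which is \eqref{Phi0}.

For $c=1$, we substitute $p=t+1/t$ and then $v^2=(p-2)/(p-1)$:
\be
\Phi(0)=4\int_2^\infty\frac{dp}{(p+2)^2(p-2)^{1/2}(p-1)^{3/2}}
=8\int_0^1dv\,\frac{(1-v^2)^2}{(4-3v^2)^2}
=1-\frac{5\ln(2+\sqrt3)}{6\sqrt3}\,.
\ee

\end{document}
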